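\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oF}{\overline{\mathbb{F}}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\oK}{\overline{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
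\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Values, derivatives and zeros of Goss $L$-functions]{On the algebraic independence of values, derivatives and zeros of Goss $L$-functions attached to Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank at least $2$ over $K=\FF_q(\theta)$. Gezmi\c{s} and Namoijam proved that its Goss $L$-value at a positive integer $n$ is transcendental. This number is the value at $z=1$ of an entire function $L(M_\phi,n;z)$. We prove an inequality of Schanuel type for these functions and all their hyperderivatives in $\theta$ and $z$, simultaneously for all $n\geq 1$ and at arbitrary non-zero points. It holds exactly when $\phi$ gains no endomorphism over $\oF K$. In that case the values and hyperderivatives at non-zero algebraic points are algebraically independent, and the zeros are simple and algebraically independent. With no hypothesis on $\phi$, we show that the special values at $z=1$ and their hyperderivatives in $\theta$ are algebraically independent, and we prove transcendence for all exterior powers of $M_\phi$.
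\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
The transcendence of $\zeta(n)$ is only the first of the expectations about the arithmetic of the Riemann zeta function. One also expects its values at odd integers $n\geq 3$ to be algebraically independent, and its non-trivial zeros to be simple and unrelated apart from the known symmetries. In this paper we prove statements of this kind for the $L$-functions of Drinfeld modules.

Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$, with $|\theta|=q$. Let $\CI$ be a completed algebraic closure of $K_\infty$, and let $\oK\subset\CI$ be the field of elements algebraic over $K$. Put $\bA:=\FF_q[t]$. A Drinfeld $\bA$-module $\phi$ of rank $r$ over $K$ is determined by a twisted polynomial
\[
\phi_t=\theta+c_1\tau+\dots+c_r\tau^r\in K[\tau],\qquad c_r\neq0.
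\]
Its $t$-motive in the sense of Anderson \cite{And86} is $M_\phi:=K[\tau]$, on which $t$ acts as right multiplication by $\phi_t$. We say that $\phi$ has \emph{complex multiplication} if $\End_{\oK}(\phi)\neq\bA$.

More generally, an \emph{effective $t$-motive} $M$ over $K$ is a non-zero finite free $K[t]$-module with a Frobenius semilinear map $\tau$ whose determinant is a non-zero constant times a power of $t-\theta$. We let $\mu(M)$ be the limit of $\deg_t(\tau^i)/i$, where $\deg_t(\tau^i)$ is the degree in $t$ of the matrix of $\tau^i$ in a fixed basis.

\subsection{Values and zeros of Goss \texorpdfstring{$L$}{L}-functions}
For a monic prime $\beta\in A$, let $P_\beta^M(T)$ be the determinant of $1-T\tau^{\deg\beta}$ on the reduction of $M$ at $\beta$, with $t$ replaced by $\theta$. At bad primes we reduce the maximal model (see \S2.1). For an integer $n$, set
\[
L(M,n;z):=\prod_\beta P^M_\beta\big(\beta^{-n}z^{\deg\beta}\big)^{-1}\in K[[z]].
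\]
This is the Goss $L$-function of $M$ on the line $\CI^\times\times\{n\}$ of the Goss plane $\CI^\times\times\ZZ_p$ \cite[Ch.~8]{Gos96}, written in the coordinate $z=\theta^n/x$. It is an entire function of $z$, and the usual special value is $L(M,n):=L(M,n;1)$. Its hyperderivatives are defined by
\[
L(M,n;z)\big|_{\theta\mapsto\theta+\epsilon,\ z\mapsto z+\eta}=\sum_{i,j\geq0}\partial_\theta^i\partial_z^jL(M,n;z)\,\epsilon^i\eta^j .
\]
We always differentiate first and then substitute a value for $z$. For $z=1$ and $j=0$ this gives the usual hyperderivatives of $L(M,n)\in K_\infty$.

For the Carlitz zeta values, Yu \cite{Yu91} proved transcendence using the formula of Anderson and Thakur \cite{AT90}, and Chang and Yu \cite{CY07} found all algebraic relations. In higher rank, following a result of Chang, El-Guindy and Papanikolas \cite{CEP18}, Gezmi\c{s} and Namoijam \cite[Thm.~1.1]{GN21} proved that $L(M_\phi,n)$ is transcendental for $n\geq1$. They proved the same for $L(\wedge^{r-1}M_\phi,n)$ when $\phi$ has everywhere good reduction. Their proof combines \cite{ANT20} with their theorem on logarithms \cite{GN24}, and Ye \cite{Ye26} recently extended it to twists by Artin representations. These higher rank results treat one value at a time.

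Hyperderivatives of periods and logarithms were studied by Namoijam \cite{Nam21}, and those of periods of more general $t$-modules by Maurischat and Namoijam \cite{MN26}. The simplicity of zeros is known for the zeta function of $A$ by Sheats \cite{She98}, who computed its Newton polygon; see \cite{KU23} for ordinary curves.

Our main result is the following inequality of Schanuel type.

\begin{theorem}\label{T:main}
Let $\phi$ be a Drinfeld $\bA$-module of rank $r\geq2$ over $K$.
\begin{itemize}
\item[(i)] Assume that
\begin{equation}\label{E:hyp}
\End_{\oF K}(\phi)=\bA .
\end{equation}
Let $(n_l,\alpha_l,i_l,j_l)$, for $1\leq l\leq m$, be distinct elements of $\ZZ_{\geq1}\times\CI^\times\times\ZZ_{\geq0}^2$. Then
\begin{equation}\label{E:schanuel}
\trdeg_K K\big(\alpha_l,\ \partial_\theta^{i_l}\partial_z^{j_l}L(M_\phi,n_l;\alpha_l)\ :\ 1\leq l\leq m\big)\geq m .
\end{equation}
Conversely, if \eqref{E:schanuel} always holds, then $\phi$ satisfies \eqref{E:hyp}.
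\item[(ii)] Assume that $\phi$ has no complex multiplication. Then \eqref{E:schanuel} holds with $\wedge^{r-1}M_\phi$ in place of $M_\phi$. It also holds for distinct tuples $(k_l,n_l,\alpha_l,i_l,j_l)$ with $1\leq k_l<r$ and with $\wedge^{k_l}M_\phi$ in the $l$-th place, provided that $n_l\geq2$ whenever $\alpha_l$ is a root of unity.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:main}
Let $\phi$ have rank $r\geq2$ and satisfy \eqref{E:hyp}.
\begin{itemize}
\item[(i)] The numbers $\partial_\theta^i\partial_z^jL(M_\phi,n;\alpha)$, where $n\geq1$, $\alpha\in\oK^\times$ and $i,j\geq0$, are algebraically independent over $K$.
\item[(ii)] For each $n\geq1$, the function $L(M_\phi,n;z)$ has infinitely many zeros, and all of them are simple. No two of these functions have a common zero, and the set of all their zeros is algebraically independent over $K$.
\end{itemize}
\end{corollary}

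The next theorem has no hypothesis on endomorphisms or on reduction.

\begin{theorem}\label{T:all}
Let $\phi$ be any Drinfeld $\bA$-module of rank $r$ over $K$.
\begin{itemize}
\item[(i)] Let $r\geq2$ and fix $k\in\{1,r-1\}$. The numbers $\partial_\theta^iL(\wedge^kM_\phi,n)$, where $n\geq1$ and $i\geq0$, are algebraically independent over $K$.
\item[(ii)] If $1\leq k\leq r$ and $n>k/r$, then $L(\wedge^kM_\phi,n;\alpha)$ is transcendental over $K$ for every $\alpha\in\oK^\times$.
\item[(iii)] Let $M$ be any effective $t$-motive over $K$ and let $n>\mu(M)$. Then $L(M,n;z)$ has only finitely many zeros in $\oK$, and its value at every other point of $\oK^\times$ is transcendental over $K$.
\end{itemize}
\end{theorem}

\begin{remark}
The bad Euler factors of \cite{GN21} are defined by inertia invariants. This changes the values considered there only by factors in $K^\times$, so Theorem \ref{T:all} contains \cite[Thm.~1.1]{GN21}. The pair $(k,n)=(r,1)$ has to be excluded, also when $r=1$, because the $L$-function is then a polynomial in $K[z]$. The same happens for $n\leq0$. We prove nothing about exponents in $\ZZ_p\setminus\ZZ$, for which we have no analogue of the finite determinant of \S3.
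\end{remark}

\subsection{Outline of the paper}
In \S2 we regard a $t$-motive as a system of difference equations for $X\mapsto X^q$. The use of Mahler's method for function field periods goes back to Denis (see \cite{Den06,Fer18}). In \S3 we use the trace formula to write any truncated Taylor expansion of the $L$-function as a determinant of values of Mahler functions. This formula is modelled on Taelman's class formula \cite{Tae12} and its variants \cite{ATR17,ANT20,CGL26}, and the deformation in $\theta$ is Maurischat's prolongation \cite{Mau18}.

In \S4 we prove the transcendence criterion that we need. It is a version of the theorem of Nishioka \cite{Nis90} and Fernandes \cite{Fer18} that allows transcendental parameters. In \S5 we compute the translation part of the relevant Galois group, by the Kummer theoretic strategy used in \cite{Har11,CP12}. In \S6 we treat the points at which the $L$-value is a determinant of periods, and we prove the results above.

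\section{Mahler systems and \texorpdfstring{$t$}{t}-motives}

\subsection{Mahler systems and their \texorpdfstring{$L$}{L}-functions}
Let $X$ be a variable and let $\sigma$ be the substitution $X\mapsto X^q$, acting trivially on coefficients. A matrix $R\in\GL_d(\oK(X))$ defines an operator $\tau g:=R\,\sigma(g)$ on column vectors. We have $\tau^i=R_{[i]}\sigma^i$, where $R_{[i]}:=R\,\sigma(R)\cdots\sigma^{i-1}(R)$. An \emph{isomorphism} from $R$ to $R'$ is an invertible rational matrix $\Xi$ with $\Xi R=R'\sigma(\Xi)$.

Let $\beta\in\FF_q[X]$ be a monic prime. A \emph{model} at $\beta$ is a $\tau$-stable lattice in $\oK(X)^d$ over the ring of functions regular at the roots of $\beta$ (cf.\ \cite{Gar02,CG24}). A high power of $\beta$ times the standard lattice is a model $\cN$. Choose $a$ so that $\beta^a\cN$ lies in the span of $\tau\cN$. If $g$ has a pole of order $j>a$ relative to $\cN$, then $\tau g$ has a pole of order at least $qj-a>j$. Hence
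\[
\cN_\beta:=\{g\ :\ \tau^ig\in\beta^{-a}\cN\text{ for all }i\geq0\}
\]
is a model that contains all others. It is cut out by linear equations in $\beta^{-a}\cN/\cN$, so it is defined over every field of definition of $R$. It is the standard lattice when $R$ and $R^{-1}$ are regular at the roots of $\beta$. Set
\[
L(R;z):=\prod_\beta\det\nolimits_{\oK}\big(1-z\tau\mid\cN_\beta/\beta\cN_\beta\big)^{-1}.
\]
If $R$ is written in a basis of $\cN_\beta$ and $\xi$ is a root of $\beta$, the determinant equals $\det(1-z^{\deg\beta}R_{[\deg\beta]}(\xi))$. Using a smaller model $\cN$ at $\beta$ multiplies $L(R;z)$ by the polynomial $\det(1-z\tau\mid\cN_\beta/\cN)$. Indeed, for large $j$, the map $\tau$ is nilpotent on $\beta\cN/\beta^j\cN_\beta$ and on $\beta\cN_\beta/\beta^j\cN_\beta$.

Let $E/K$ be a finite extension over which $R$ is defined, with absolute values $|\cdot|_v$ satisfying the product formula. Let $\|\cdot\|_v$ be the Gauss norm on $E(X)$, extended to matrices by the maximum. It is preserved by $\sigma$. Put $\varrho_v(R):=\lim_i\|R_{[i]}\|_v^{1/i}$. This number depends only on the isomorphism class of $R$, and it equals $1$ for almost all $v$. We write $\varrho_\infty(R)$ for the same limit formed with the absolute value of $\CI$.

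\begin{definition}
A \emph{system} of rank $d$ is a matrix $R=(\theta-X)^{-n}\Phi$, with $n\geq1$ and $\Phi\in\Mat_d(\oK[X])$, such that
\begin{itemize}
\item[(a)] all zeros of $\det\Phi$ lie in $\oF\cup\{\theta\}$;
\item[(b)] $\cN_\beta$ is the standard lattice for every $\beta$;
\item[(c)] $\prod_v\varrho_v(R)<1$.
\end{itemize}
Its \emph{weights} $h_1\leq\dots\leq h_d$ are the exponents of the elementary divisors of $R$ at $X=\theta$. It is \emph{simple} if $\oK(X)^d$ has no proper non-zero $\tau$-stable subspace. It is \emph{geometrically simple} if, in addition, every endomorphism of $\oK(X)^d$ commuting with a positive power of $\tau$ lies in $\oK$. We write $\cK(R)$ for the space of $\tau$-fixed vectors in $\oK((1/X))^d$.
\end{definition}

If $R$ is a system and $\alpha\in\oK^\times$, then $\alpha R$ is a system by the product formula, and $L(\alpha R;z)=L(R;\alpha z)$.

\begin{example}\label{Ex:motive}
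Let $M$ be an effective $t$-motive and $n>\mu(M)$. In the matrix of $\tau$ on $M$, rename $(t,\theta)$ as $(\theta,X)$. This gives $\Phi_M\in\Mat_d(\FF_q(X)[\theta])$. The matrix $(\theta-X)^{-n}\Phi_M$ has $\varrho_v\leq1$ for finite $v$ and $\varrho_\infty=q^{\mu(M)-n}<1$. Since $K[X]$ is a principal ideal domain, a change of basis that is regular and invertible outside $\oF$ achieves (b). We obtain a system $R(M,n)$ over $K$, and $L(M,n;z)=L(R(M,n);z)$.
\end{example}

A change of basis in $\GL_d(\oK[X])$ makes a system block triangular with simple diagonal blocks. After passing to their maximal models, these blocks become simple systems $R_\lambda$ with $\varrho_v(R_\lambda)\leq\varrho_v(R)$. We call them the \emph{constituents} of $R$. By the above,
\begin{equation}\label{E:factor}
L(R;z)=Q_R(z)\prod_\lambda L(R_\lambda;z)
\end{equation}
for a polynomial $Q_R\in\oK[z]$, and $Q_R=1$ if $R$ is semisimple.

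Define the Cartier operator on $\oK((1/X))$ by $\cC(\sum c_jX^{j-1}):=\sum c_{qj}X^{j-1}$. It satisfies $\cC(f\sigma(g))=\cC(f)g$. It also preserves the coefficient of $X^{-1}$, which we denote by $\res$.

\begin{lemma}\label{L:basic}
Let $R$ be a system of rank $d$.
\begin{itemize}
\item[(i)] We have $\prod_v\max(1,|\theta|_v)^{h_1+\dots+h_d}\leq\prod_v\varrho_v(R)^d$. In particular $h_1+\dots+h_d<0$.
\item[(ii)] There is no non-zero rational column $g$ with $g=\tau g$, and no non-zero rational row $f$ with $f=\cC(fR)$.
\item[(iii)] If $g$ is rational and $(X-\theta)^n(g-\tau g)$ is polynomial, then $g$ is polynomial.
\item[(iv)] An isomorphism between two matrices that are regular and invertible at $\theta^{q^i}$ for all $i\in\ZZ\setminus\{0\}$ is regular and invertible at $\theta$. This also holds with coefficients in $\oK[\varepsilon]/(\varepsilon^2)$.
\item[(v)] There are at most $d$ values of $\alpha$ with $\cK(\alpha R)\neq0$. The vectors of $\oK((1/X))^d$ fixed by some positive power of $\tau$ form a $\oK$-space of dimension at most $d$.
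\item[(vi)] $L(R;z)$ converges and has no zero where $|z|\varrho_\infty(R)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\det R=c\,u(X)(X-\theta)^h$ with $c\in E^\times$, $u\in\oF[X]$ and $h=\sum h_i$. Then $|c|_v\max(1,|\theta|_v)^h=\|\det R\|_v\leq\varrho_v(R)^d$. Take the product over $v$.

(ii) For polynomials $P$ and $Q$ we have $\cC(P/Q)=\cC(PQ^{q-1})/Q_1$, where $Q_1$ is obtained from $Q$ by raising its coefficients to the $q$-th power. So $\cC$ preserves rational functions and does not increase Gauss norms. Enlarge $E$ so that $g$ or $f$ is defined over it. Either of the relations $g=R_{[i]}\sigma^i(g)$ and $f=\cC^i(fR_{[i]})$ gives $\|R_{[i]}\|_v\geq1$ for all $i$ and $v$. This contradicts (c).

(iii) The lattice spanned by $g$ and the standard lattice is a model at each $\beta$. By (b), $g$ has no pole in $\oF$. If $c\notin\oF\cup\{\theta\}$, then $g$ has a pole at $c$ exactly when it has one at $c^q$. A pole outside $\oF$ would therefore propagate indefinitely in at least one direction along the infinite chain $(c^{q^i})_{i\in\ZZ}$, which is impossible.

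(iv) Apply the last argument to $\Xi=R'\sigma(\Xi)R^{-1}$ and to $\Xi^{-1}$.

(v) If $c\in\oK((1/X))^\times$ satisfies $\sigma^i(c)=ac$ with $i\geq1$ and $a\in\oK$, then $a=1$ and $c\in\oK$. Considering a shortest linear relation, we see that $\oK$-linearly independent eigenvectors of $\tau^i$ are linearly independent over $\oK((1/X))$. Both claims follow.

(vi) For $\xi\in\oF$ we have $|R_{[i]}(\xi)|\leq\|R_{[i]}\|_\infty$. Hence the reciprocal roots of all Euler factors have absolute value at most $\varrho_\infty(R)$, and both $L(R;z)$ and its inverse converge in the stated disc.
\end{proof}

\subsection{Galois groups}
Let $F:=\bigcup_i\oK(X^{1/q^i})$. This field is perfect, $\sigma$ is an automorphism of it, and $F^\sigma=\oK$. Consider finite dimensional $F$-spaces with a bijective $\sigma$-semilinear map $\tau$. If $\tau$ is given by a matrix over $\oK(X)$, then all stable subspaces and fixed vectors are defined over $\oK(X)$, as one sees by applying a high power of $\tau$. The same follows for morphisms.

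For an object $V$ with matrix $R$, let $\omega(V)$ be the space of germs, as $i\to\infty$, of sequences $y_i\in\oK^d$ with $y_i=R(\theta^{q^i})y_{i+1}$. This is a fibre functor over $\oK$. So the tensor category generated by $V$ is the category of representations of a group $\Gamma_V\subset\GL(\omega(V))$, the \emph{Galois group} of $V$ (\cite[Thm.~2.11]{DM82}; cf.\ \cite[\S1.4]{vdPS97}). If $R$ is regular and invertible at $\theta^{q^i}$ for all $i\geq N$, we identify $\omega(V)$ with $\oK^d$ by means of $y_N$.

The group $\Gamma_V$ is smooth, so we may work with its $\oK$-points. To see this, let $P$ be the coordinate ring of the $\Gamma_V$-torsor of tensor isomorphisms between $\omega\otimes F$ and the forgetful functor. It is a union of objects of the category, and $\omega(P)=\oK[\Gamma_V]$. Its nilradical is $\tau$-stable, so it corresponds to a proper translation invariant ideal, which must be zero. Since $F$ is perfect, the torsor is geometrically reduced.

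A constant matrix of finite order has finite Galois group. So does any $u\in\FF_q(X)^\times$, because $u^{q-1}=\sigma(u)/u$.

\subsection{Exterior powers of \texorpdfstring{$M_\phi$}{Mphi}}
Let $\Phi_\phi:=\Phi_{M_\phi}$ be formed with the basis $1,\tau,\dots,\tau^{r-1}$. Then $\det\Phi_\phi=u\cdot(\theta-X)$ with $u\in\FF_q(X)^\times$. The coordinates of $\tau^i\in M_\phi$ have degree at most $i/r$ in $t$, so $\mu(\wedge^kM_\phi)\leq k/r$. For $n>k/r$ we set $R_{k,n}:=R(\wedge^kM_\phi,n)$. Over $K(X)$ we have
\begin{equation}\label{E:Rkn}
R_{k,n}\cong u^n(\det\Phi_\phi)^{-n}\wedge^k\Phi_\phi .
\end{equation}
The weights of $R_{k,n}$ are $-n$ and $1-n$, with multiplicities $\binom{r-1}{k}$ and $\binom{r-1}{k-1}$. For $k<r$ they determine $(k,n)$, and they are not all divisible by $p$.

Fix $m_1\geq1$ and put $\Lambda_0:=\oK[\epsilon]/(\epsilon^{m_1})$. A superscript $\epsilon$ denotes the $\oF$-linear substitution $\theta\mapsto\theta+\epsilon$. The matrix $\Phi_\phi^\epsilon$ defines an object of dimension $rm_1$ over $F$, whose Galois group lies in $\GL_r(\Lambda_0)$.

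We use Pink's theorem \cite[Thms.~0.1, 0.2]{Pin97}: the image of the Galois representation on the $t$-adic Tate module of $\phi$ contains an open subgroup of the centralizer of $\End_{\oK}(\phi)$ in $\GL_r(\FF_q((t)))$. The next deduction from it parallels \cite{Nam21,MN26}.

\begin{proposition}\label{P:pink}
In a suitable basis, the Galois group of $\Phi_\phi^\epsilon$ contains all diagonal matrices of $\GL_r(\Lambda_0)$. If $\phi$ has no complex multiplication, it equals $\GL_r(\Lambda_0)$.
\end{proposition}

\begin{proof}
Let $k_0:=\FF_q((\theta))$ and embed $\oK$ over $K$ in an algebraic closure $\overline{k}_0$. Let $\Omega:=\overline{\FF_q(X)}((\theta))\otimes_{k_0}\overline{k}_0$, with $\sigma$ acting as the $q$-th power map on $\overline{\FF_q(X)}$. This ring contains $F$ and has constants $\overline{k}_0$. It is a union of finite products of fields permuted transitively by $\sigma$, so it has no proper non-zero $\sigma$-stable ideal.

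By Lang's theorem there is $\Psi\in\GL_r(\overline{\FF_q(X)}[[\theta]])$ with $\Psi=\Phi_\phi\sigma(\Psi)$. An automorphism $g$ of $\overline{\FF_q(X)}$ over $\FF_q(X)$ acts by $g\Psi=\Psi\rho(g)$, where $\rho$ is dual to the $t$-adic Tate module. The matrix $\Psi^\epsilon$ trivializes $\Phi_\phi^\epsilon$ over $\Omega$. Thus $V\mapsto(V\otimes_F\Omega)^\tau$ is a fibre functor over $\overline{k}_0$ on the category generated by $\Phi_\phi^\epsilon$, and its group contains every $\rho(g)^\epsilon$.

The ring $\End_{\oK}(\phi)$ embeds in the separable closure of $K$ by taking constant terms, so $\End_{\oK}(\phi)\otimes_{\bA}k_0$ is \'etale. By Pink's theorem, the image of $\rho$ contains a neighbourhood of $1$ in an \'etale subalgebra $\mathsf E\subset\Mat_r(k_0)$ of dimension $r$. Without complex multiplication we take $\mathsf E=\Mat_r(k_0)$ instead.

As $f$ runs over a non-empty open subset of $k_0$, the elements $f^\epsilon$ are Zariski dense in $\overline{k}_0[\epsilon]$. Indeed, if $f=\sum_{i<m_1}f_i\theta^i$ and the $f_i$ are $q^{m_1}$-th powers, then $f^\epsilon=\sum f_i(\theta+\epsilon)^i$, and these powers of $\theta+\epsilon$ form a basis. Hence the group contains all units of the base change of $\mathsf E$ along $f\mapsto f^\epsilon$. This base change is either conjugate to the diagonal algebra or equal to $\Mat_r(\overline{k}_0[\epsilon])$. Fibre functors over $\overline{k}_0$ are isomorphic, and the existence of a suitable basis descends to $\oK$ by the Nullstellensatz.
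\end{proof}

\begin{proposition}\label{P:drinfeld}
Let $1\leq k\leq r$ and $n>k/r$.
\begin{itemize}
\item[(i)] $R_{k,n}$ is semisimple. It is simple if $k\in\{1,r-1\}$.
\item[(ii)] $R_{1,n}$ is geometrically simple if and only if \eqref{E:hyp} holds. If $\phi$ has no complex multiplication, every $R_{k,n}$ is geometrically simple.
\item[(iii)] $\cK(\alpha R_{k,n})=0$ unless $\alpha$ is a root of unity.
\item[(iv)] For $r\geq2$, let $\kappa$ be the dimension of the space of vectors in $\oK((1/X))^r$ fixed by a positive power of $R_{1,1}\sigma$. If $r=\kappa=2$ and \eqref{E:hyp} holds, then $\phi$ has no complex multiplication.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write the sum of the weights of a constituent of $R_{1,n}$ of rank $d$ as $h-nd$. Lemma \ref{L:basic}(i) gives $h\leq d/r$. The integers $h$ add up to $1$, so some constituent has $d=r$. Thus $R_{1,n}$ is simple, and so is $R_{r-1,n}$, which is a twist of its dual.

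It follows that the identity component of the Galois group of $\Phi_\phi$ is reductive. It contains a maximal torus of $\GL_r$ by Proposition \ref{P:pink}, so it is a block diagonal product of general linear groups. Under such a group, $\wedge^k\oK^r$ is a direct sum of pairwise non-isomorphic irreducible representations. A subrepresentation of the whole Galois group therefore has a unique complement stable under the identity component, and this complement is stable under the whole group.

(ii) By Galois descent, the $\oK$-dimension of the space of endomorphisms commuting with $\tau^i$ equals the $\FF_q(t)$-dimension of the space of $\tau$-equivariant endomorphisms of $M_\phi\otimes_{K[t]}\FF_{q^i}K(t)$. These are the quasi-endomorphisms of the $t$-motive, so the dimension is the $\bA$-rank of $\End_{\FF_{q^i}K}(\phi)$ (\cite[Thm.~1]{And86}; cf.\ \cite[Prop.~3.4.5]{Pap08}). This proves the first claim. For any system, the endomorphisms commuting with $\tau^i$ span an object with finite Galois group, so they commute with the identity component. The second claim now follows from \eqref{E:Rkn}, Proposition \ref{P:pink} and Schur's lemma.

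(iii) The periods of $\phi$ and of the Carlitz module generate a finite Galois extension of $K_\infty$. After renaming $\theta$ as $X$, write it as $\FF_{q^i}((s))$. Anderson generating functions give a rigid analytic trivialization of $M_\phi$ with coefficients in this field \cite[\S4.2]{Pel08}. In our notation it is a matrix $\Psi\in\GL_r(\FF_{q^i}[\theta]((s)))$ with $\Psi=(\Phi_\phi)_{[i]}\sigma^i(\Psi)$, where $\sigma^i(s)=s^{q^i}$. The Galois group acts on $\Psi$ through the dual of the period lattice. Let $\psi$ be the same function for the Carlitz module.

Up to a rational change of basis, the columns of $\psi^{-n}\wedge^k\Psi$ form a basis over $\oK((s))$ of vectors fixed by $(R_{k,n}\sigma)^i$. The coordinate vector $c$ of an element of $\cK(\alpha R_{k,n})$ satisfies $c=\alpha^i\sigma^i(c)$. If $c\neq0$, this forces $\alpha^i=1$.

(iv) In the same way, a vector fixed by a power of $R_{1,1}\sigma$ has constant coordinates. If $\kappa=2$, then $\psi^{-1}\Psi$ has entries in $\oK((1/X))$. So the inertia group at infinity acts on the period lattice by scalars, and it fixes the ratio $\xi$ of two basic periods.

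Suppose that $\phi$ has complex multiplication. Its field of multipliers is $K':=K(\xi)$, and infinity is inert in $K'$, with residue field $\FF_{q^2}$. An endomorphism is the conjugate of its constant term by the exponential function, so it is defined over $K'$. Hence $K'$ embeds in the skew field $K'^{\,\mathrm{perf}}((\tau^{-1}))$, whose valuation induces the place at infinity. Passing to residue fields gives $\FF_{q^2}\subset K'$. Thus $K'=\FF_{q^2}K$, contrary to \eqref{E:hyp}.
\end{proof}

\section{An interpretation of \texorpdfstring{$L$}{L}-values in terms of Mahler functions}

\subsection{The module of solutions}
Fix a system $R$ of rank $d$, a point $\alpha\in\CI^\times$ and integers $m_1,m_2\geq1$. If $m_1>1$, we assume that $R$ is defined over $K$. Put
\[
\Lambda:=\oK(\alpha)[\epsilon,\eta]/(\epsilon^{m_1},\eta^{m_2}),\qquad\vartheta:=\theta+\epsilon,\qquad\tR:=(\alpha+\eta)R^\epsilon .
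\]
In this section $\tau=\tR\sigma$, and \emph{residual} means modulo $(\epsilon,\eta)$. We wish to compute the \emph{jet}
\[
\cJ:=\sum_{i<m_1,\ j<m_2}\partial_\theta^i\partial_z^jL(R;\alpha)\,\epsilon^i\eta^j\ \in\ \Lambda_\infty:=\CI[\epsilon,\eta]/(\epsilon^{m_1},\eta^{m_2}).
\]

Let $\cL:=\Lambda((1/X))^d$, $\cO:=\Lambda[X]^d$ and $\cO':=(X-\vartheta)^{-n}\cO$. Then $\cO'=\cO\oplus\cP$, where $\cP:=\bigoplus_{l=1}^n(X-\vartheta)^{-l}\Lambda^d$. Let $\pol$ denote the polar part at $X=\vartheta$, and set
\[
\cS:=\{g\in\cL\ :\ g-\tau g\in\cO'\}\supset\cO .
\]
Choose $N\geq1$ with $q^N\geq\max(n,m_1)$ and put $w:=\theta^{q^N}$. Then $X^{q^N}-w=(X-\vartheta)^{q^N}$. Since $\sigma^i(\tR)$ is regular and invertible at $\vartheta$ for $i\geq1$, we can define
\[
T:\cS\to\cP,\quad T(g):=\pol\sum_{i<N}\tau^i(g-\tau g),
\qquad
\iota:\Lambda^d\to\cP,\quad\iota(y):=\pol(\tR_{[N]}y).
\]
For $y\in\cO$ we have $T(y)=-\iota(y(w))$.

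Up to the unit $(\alpha+\eta)^N$, the matrix of $\iota$ is obtained from a matrix over a field by $\theta\mapsto\vartheta$. So its image is a free direct summand of $\cP$, of some rank $e$. After choosing a basis of the image, we also regard $\iota$ as a surjective $e\times d$ matrix. The elementary divisors of $R_{[N]}$ at $\theta$ are those of $R$. Hence $e$ is at least the number of negative weights, with equality if $n=1$. By Lemma \ref{L:basic}(i), $e\geq1$.

\begin{lemma}\label{L:onto}
If $\alpha\in\oK^\times$ and $m_1=m_2=1$, then $(1-\tau)\cL+\cO'=\cL$ and $T$ is surjective.
\end{lemma}

\begin{proof}
It suffices to prove that the map
\[
\cL\oplus\cO'\to\cL\oplus\cP,\qquad(g,b)\mapsto\Big(g-\tau g-b,\ \pol\sum_{i<N}\tau^ib\Big)
\]
is surjective. For large $a$, the map $1-\tau$ is bijective on $X^{-a}\oK[[1/X]]^d$. So a linear form that vanishes on the image has the shape $(g,y)\mapsto\res(fg)+\chi(y)$, where $f$ is a row of Laurent series in $1/X$. Taking $b=0$ gives $f=\cC(f\tR)$.

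Let $P:=\prod_{0<i<N}(X-\theta^{q^i})^n$. If $b\in P\cO'$, then $\tau^ib$ is regular at $\theta$ for $0<i<N$. Taking $g=0$ therefore gives $\res(fb)=\chi(\pol b)$. In particular $\res(fb)=0$ for all $b\in P\cO$, which means that $Pf$ is polynomial. By Lemma \ref{L:basic}(ii) for $\alpha R$, we get $f=0$. Since $\pol(P\cO')=\cP$, we also get $\chi=0$.
\end{proof}

\subsection{A determinant formula}
We use the trace formula in the following form (\cite{TW96}, \cite[Thm.~1]{And00}, \cite[Thm.~3]{Tae12}). If $R=\sum_{l\geq0}R_lX^l$ is a square polynomial matrix over a commutative $\FF_q$-algebra $\cA$, then
\begin{equation}\label{E:trace}
\prod_\beta\det\nolimits_{\cA}\big(1-zR\sigma\mid(\cA[X]/\beta)^d\big)^{-1}=\det\big(1-z(R_{qj-i})_{i,j\geq1}\big),
\end{equation}
where $R_l=0$ for $l<0$. The Taylor coefficients of a system satisfy $|R_l|=O(|\theta|^{-l})$. Passing to the limit over truncations shows that \eqref{E:trace} holds for systems. For Fredholm determinants over Banach algebras we refer to \cite[\S\S2--3]{Buz07}.

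\begin{theorem}\label{T:det}
The function $L(R;z)$ is entire. The module $\ker T/(\ker T\cap\cO)$ is free of rank $e$ over $\Lambda$, and the formation of $\ker T$ commutes with decreasing $m_1$ and $m_2$. Let $G$ be a $d\times e$ matrix whose columns lie in $\ker T$ and lift a basis of this module. Then $G$ converges for $|X|\geq|\theta|^q$, and
\[
\cJ=c\,\det\big(\iota\,G(w)\big)\qquad\text{for some }c\in\Lambda^\times .
\]
\end{theorem}

\begin{proof}
Fix $\rho\in|\CI^\times|$ with $|\theta|<\rho<|\theta|^q$. Let $\cH$ be the Banach module of series in $X^{-1}\Lambda_\infty[[1/X]]^d$ that converge for $|X|\geq\rho$. It contains $\cP$. For $g\in\cH$, the series $\sigma(g)$ converges for $|X|\geq\rho^{1/q}$, a region containing $\theta$. Let $Bg$ be the part of the expansion of $\tau g$ at infinity with negative exponents, and let $\Pi g:=\pol(\tau g)$. The operator $B$ is compact and $\Pi$ has finite rank.

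For $y\in\Lambda^d$, the operator $B-\Pi$ sends $X^{-j}y$ to the polar part at $0$ of the rational function $X^{-qj}\tR y$. Its matrix is therefore $(\tR_{qj-i})$. By \eqref{E:trace}, $L(R;z)$ and its hyperderivatives are entire, and
\[
\cJ=\det(1-B+\Pi).
\]

Choose $a$ so that $B$ strictly raises the order in $1/X$ on $X^{-a}\Lambda[[1/X]]^d$. Let $\cH_a$ be the quotient of $X^{-1}\Lambda[[1/X]]^d$ by this submodule. There is a $\Lambda$-linear map $\ell:\cH_a\to\cP$ such that $\Delta:=1-B+\ell$ is invertible on $\cH_a$. For algebraic $\alpha$, this holds residually because $(1-B)\cH_a$ and $\cP$ span $\cH_a$ by Lemma \ref{L:onto}, and we lift $\ell$. For transcendental $\alpha$ we take $\ell=0$, since the residual determinant is a polynomial in $\alpha$ with constant term $1$.

The Fredholm determinant of $\Delta$ on $\cH$ equals its determinant on $\cH_a$, so it lies in $\Lambda^\times$. Thus $\Delta$ is invertible both on $\cH$ and on $X^{-1}\Lambda[[1/X]]^d$. It follows that
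\[
\cS=\cO\oplus\Delta^{-1}(\cP),\qquad\Delta^{-1}(\cP)\subset\cH .
\]
So $\cS/\cO$ is free of the same rank as $\cP$, and $\cS$ is compatible with decreasing $m_1$ and $m_2$.

For algebraic $\alpha$, the map $T$ is surjective by Lemma \ref{L:onto} and Nakayama's lemma. When $\ell=0$, surjectivity of $T$ is a maximal rank condition on a finite matrix that depends rationally on $\alpha$. It therefore holds for transcendental $\alpha$ too. Now $\ker T/(\ker T\cap\cO)$ is the kernel of the surjection $\cS/\cO\to\cP/\iota(\Lambda^d)$ induced by $T$. This proves the assertions about $\ker T$.

The operator $(1-B+\Pi)\Delta^{-1}$ differs from the identity by a map with image in $\cP\otimes\Lambda_\infty$. Its determinant is therefore that of its restriction to $\cP\otimes\Lambda_\infty$. Let $g\in\Delta^{-1}(\cP)$ and $b:=g-\tau g$. The equation $g=b+\tau g$ continues $g$ meromorphically to $\vartheta$, and
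\[
(1-B+\Pi)g=\pol(b)+\pol(\tau g)=\pol\Big(\sum_{i<N}\tau^ib+\tR_{[N]}\sigma^N(g)\Big)=T(g)+\iota(g(w)).
\]
The last expression vanishes for $g\in\cO$. Hence, up to a factor in $\Lambda^\times$, the jet $\cJ$ is the determinant of the map $g\mapsto T(g)+\iota(g(w))$ from $\cS/\cO$ to $\cP$. This map is block triangular. One diagonal block is $\iota\,G(w)$. The other is the isomorphism onto $\cP/\iota(\Lambda^d)$ induced by $T$, which is defined over $\Lambda$.
\end{proof}

By the \emph{coordinates} of a matrix over $\Lambda$, or of a series of such matrices, we mean the coefficients of the $\epsilon^i\eta^j$ in its entries.

\begin{lemma}\label{L:growth}
We can choose $G$ so that, as $j\to\infty$, the coefficient of $X^{-j}$ in each coordinate is a polynomial over $\FF_q$ of degree $O(j)$ in finitely many fixed elements of $\oK$ and of degree $O(\log j)$ in $\alpha$. If $\alpha$ is transcendental, then for all but finitely many $\alpha'\in\oK^\times$ the substitution $\alpha\mapsto\alpha'$ turns $G$ into a matrix as in Theorem \ref{T:det} for $(R,\alpha')$.
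\end{lemma}

\begin{proof}
Let $b:=G-\tau G$. Write $G_j$, $b_j$ and $R'_j$ for the coefficients of $X^{-j}$ in the expansions of $G$, $b$ and $\tR$ at infinity. Then $G_j=b_j+\sum_lR'_{j-ql}G_l$, and only indices $l\leq2j/3$ occur when $j$ is large. Multiply $G$ by a non-zero element of $\oK[\alpha]$ that clears the denominators of $b$ and of the finitely many remaining $G_j$. The coefficients $b_j$ and $R'_j$ have degree $O(j)$ in fixed elements of $\oK$ and bounded degree in $\alpha$. The bounds follow by induction. After specialization the columns still lie in $\ker T$, and they remain residually independent modulo $\cO$ for almost all $\alpha'$.
\end{proof}

\subsection{Critical pairs}
Let $\alpha\in\oK^\times$, and let $\cK$ be the module of $\tau$-fixed vectors in $\cL$. It lies in $\ker T$. Parts (ii) and (iii) of Lemma \ref{L:basic} extend to $\Lambda$ by induction on the powers of $(\epsilon,\eta)$. They show that $\cK\cap\cO=0$, and that every rational element of $\cS$ lies in $\cO$.

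Each element of $\cK$ can thus be written uniquely as $Ga+y_a$ with $a\in\Lambda^e$ and $y_a\in\cO$, and $a$ determines it. In this way we regard $\cK$ as a submodule of $\Lambda^e$. In particular $\dim\cK(\alpha R)\leq e$. We call the pair $(R,\alpha)$ \emph{critical} if equality holds.

\begin{lemma}\label{L:critical}
Let $k<r$. If $(R_{k,n},\alpha)$ is critical, then $n=1$ and $\alpha$ is a root of unity.
\end{lemma}

\begin{proof}
The claim about $\alpha$ is Proposition \ref{P:drinfeld}(iii). Let $n\geq2$. All weights are negative, so $e=\binom rk$. Multiplication by $\prod_{i\geq0}(1-\theta X^{-q^i})^{n-1}$ takes fixed vectors for $\alpha(\theta-X)^{-n}\wedge^k\Phi_\phi$ to fixed vectors for $\alpha(-X)^{1-n}(\theta-X)^{-1}\wedge^k\Phi_\phi$. By Example \ref{Ex:motive}, the latter matrix is isomorphic to a system with $n=1$ and $\binom{r-1}{k}$ negative weights. Hence $\dim\cK(\alpha R_{k,n})\leq\binom{r-1}{k}<e$.
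\end{proof}

\section{Values of Mahler functions with parameters}

Without parameters, the following theorem is a case of the main result of \cite{Fer18}. Our proof rests on the fact that elements with distinct valuations are linearly independent over the field of constants.

\begin{theorem}\label{T:mahler}
Let $z=(z_1,\dots,z_a)$ with $a\geq0$, let $f=(f_1,\dots,f_M)^{\mathrm{tr}}\in\oK[z][[x]]^M$, and let $\delta\in\oK[z]$. Let $x_0:=\theta^{-N_0}$ with $N_0\geq1$, and put $x_i:=x_0^{q^i}$. Assume the following.
\begin{itemize}
\item[(a)] There is a finite tuple $\gamma$ in $\oK$ such that the coefficient of $x^j$ in $f$ is a polynomial over $\FF_q$ of degree $O(j+1)$ in $\gamma$ and of degree $O(\log(j+2))$ in $z$.
\item[(b)] We have $\delta(z)\mathsf a(x)f(z,x^q)=\mathsf A(z,x)f(z,x)$, where $\mathsf A\in\Mat_M(\oK[z,x])$ and $\mathsf a\in\oK[x]$ vanishes at no $x_i$ with $i\geq0$.
\item[(c)] For every $\alpha'\in\oK^a$ with $\delta(\alpha')\neq0$, the series $f_1(\alpha',x),\dots,f_m(\alpha',x)$ are algebraically independent over $\oK(x)$.
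\end{itemize}
Let $\alpha\in\CI^a$ with $\delta(\alpha)\neq0$, and suppose that $f(\alpha,x)$ converges at $x_0$. Then
\[
\trdeg_KK\big(\alpha,f(\alpha,x_0)\big)\geq m .
\]
\end{theorem}

\begin{proof}
Enlarge $\gamma$ so that it contains $\theta^{\pm1}$ and the coefficients of $\delta$, $\mathsf a$ and $\mathsf A$. Let $\xi:=(\alpha,f(\alpha,x_0))$ and $b:=\trdeg_KK(\xi)$. For $h,\Delta\geq1$, let $\cB(h,\Delta)\subset\CI$ be the $\FF_q$-span of the monomials of degree at most $h$ in $\gamma$ and at most $\Delta$ in $\xi$. We claim that
\begin{equation}\label{E:count}
\dim_{\FF_q}\cB(h,\Delta)\ll(h+\Delta)\Delta^b .
\end{equation}
Clearing denominators in a basis of $K(\gamma)$ over $K$ reduces this to the case $\gamma=(\theta)$, with $h$ replaced by $O(h)$. Then $\cB(h,\Delta)$ lies in the sum of the spaces $\theta^{i\Delta}\cB(\Delta,\Delta)$ with $0\leq i\leq h/\Delta$. Finally $\dim\cB(\Delta,\Delta)\ll\Delta^{b+1}$, because $\FF_q[\theta,\xi]$ has Krull dimension $b+1$.

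Let $D$ be a large integer; implied constants do not depend on $D$. Put $T:=D^{M+2}$, and let $S$ be minimal with $q^S\geq T$. We consider polynomials $P(x,Y_1,\dots,Y_m)$ of degree at most $D$ in $x$ and total degree at most $D$ in the $Y_i$. They have $\nu\asymp D^{m+1}$ coefficients. Put $\cE_P:=P(x,f_1,\dots,f_m)$ and $\mathsf a_i:=\delta^i\prod_{l<i}\mathsf a(x^{q^l})$. Iterating (b) gives
\begin{equation}\label{E:iterate}
\mathsf a_i\,f(z,x^{q^i})=\mathsf A_i\,f(z,x),
\end{equation}
where $\mathsf a_i$ and $\mathsf A_i$ have degree $O(q^i)$ in $x$ and degree $O(i)$ in $(\gamma,z)$.

\smallskip
\emph{Step 1: a zero estimate.} Specialize $z$ to $\alpha'$ as in (c), and let $P\neq0$ have coefficients in $\oK$. We show that the order $J$ of $\cE_P\neq0$ at $x=0$ is less than $T$. Otherwise the $Tq^S$ series
\[
x^l\prod_{i<S}\cE_P(x^{q^i})^{e_i},\qquad0\leq l<T,\quad0\leq e_i<q,
\]
have distinct orders $l+J\sum e_iq^i$, so they are linearly independent over $\oK$. Multiply them by $\prod_{i<S}\mathsf a_i^{(q-1)D}$. By \eqref{E:iterate} they become polynomials of degree $O(Dq^S)$ in $x$ and $O(DS)$ in $f_1,\dots,f_M$. Thus $T\ll D(DS)^M$, uniformly in $\alpha'$. This is false for large $D$.

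\smallskip
\emph{Step 2: a lower bound at $\alpha$.} Consider the $T\times\nu$ matrix over $\FF_q[\gamma,z]$ that sends $P$ to the first $T$ coefficients of $\cE_P$. By Step 1, $\delta$ vanishes at every common zero in $\oK^a$ of its $\nu\times\nu$ minors $\mathsf m_l$. These minors have degree $D^{O(1)}$. The effective Nullstellensatz \cite{Kol88} gives an identity $\delta^s=\sum u_l\mathsf m_l$ in $K(\gamma)[z]$ in which $s$ and the degrees of the $u_l$ are polynomially bounded in those of the $\mathsf m_l$, since the number $a$ of variables is fixed.

This identity is a system of $D^{O(1)}$ linear equations in the coefficients of the $u_l$. By Cramer's rule we can take these coefficients to be quotients of polynomials in $\gamma$ of degree $D^{O(1)}$. By the product formula their absolute values are at most $\exp(D^{O(1)})$. Hence $|\mathsf m_l(\alpha)|\geq\exp(-D^{O(1)})$ for some $l$.

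From now on $z=\alpha$. Let $P$ have coefficients in $\CI$, and write $\cE_P=\sum h_jx^j$. By Cramer's rule, the coefficients of $P$ are bounded by $\exp(D^{O(1)})\max_{l<T}|h_l|$. Together with (a), this gives
\begin{equation}\label{E:tail}
|h_j|\leq\exp\big(D^{O(1)}+O(j)\big)\max_{l<T}|h_l|\qquad\text{for all }j,
\end{equation}
and the maximum is non-zero if $P\neq0$.

\smallskip
\emph{Step 3: an auxiliary function.} Let $\cB_s$ be the $\FF_q$-span of the monomials of degree at most $scT$ in $\gamma$ and at most $scD\log D$ in $\alpha$. By (a), the constant $c$ can be chosen so that $h_j\in\cB_{s+1}$ for all $j<T$ whenever $P$ has coefficients in $\cB_s$. Since $\dim\cB_s\leq(sD)^{O(1)}$, there is $s=O(\log D)$ with $\dim\cB_{s+1}\leq2\dim\cB_s$. By linear algebra over $\FF_q$, there is $P\neq0$ with coefficients in $\cB_s$ such that $h_j=0$ for $j<\nu/3$.

Fix this $P$. Its coefficients and the $h_j$ with $j<T$ have degree $O(D\log^2D)$ in $\alpha$. They lie in $\cB(\Delta,\Delta)$, where $\Delta$ is a fixed positive power of $D$.

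\smallskip
\emph{Step 4: a dominant term.} Let $Q\geq\Delta^{b+2}$ be a sufficiently high fixed power of $D$. We claim that one of the intervals $[Q^{2l+1},Q^{2l+2}]$ with $0\leq l\leq b+1$ contains no number $\log_q|u/u'|$ with non-zero $u,u'\in\cB(\Delta,\Delta)$. Otherwise choose such a pair $u_l,u_l'$ for each $l$. The $Q^{b+2}$ products $\prod_lu_l^{e_l}(u'_l)^{Q-e_l}$ with $0\leq e_l<Q$ have distinct absolute values. Then \eqref{E:count} gives $Q^{b+2}\ll(Q\Delta)^{b+1}$, which is false for large $D$.

Let $[Q',QQ']$ be such an interval, and let $i_0$ be minimal with $q^{i_0}\geq Q'$. Then $i_0=O(\log D)$. Let $I:=\{i_0,\dots,i_0+S-1\}$. If $Q$ is a high enough power of $D$, then $\log_q|x_i^{-j}|$ lies in $[Q',QQ']$ for all $i\in I$ and $1\leq j\leq T$. So the non-zero terms $h_jx_i^j$ with $j<T$ have distinct absolute values, and their ordering does not depend on $i\in I$. Let $J$ be the index of the largest. Since $|x_i|\leq q^{-Q}$, the terms with $j\geq T$ are smaller by \eqref{E:tail}. Therefore
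\[
|\cE_P(x_i)|=|h_J|\,|x_i|^J\quad\text{for }i\in I,\qquad\nu/3\leq J<T .
\]

\smallskip
\emph{Step 5: counting.} The $Jq^{i_0+S}$ numbers
\[
\theta^l\prod_{i\in I}\cE_P(x_i)^{e_i}h_J^{q-1-e_i},\qquad0\leq l<Jq^{i_0},\quad0\leq e_i<q,
\]
have distinct absolute values, so they are linearly independent over $\FF_q$. Multiply them by the non-zero number $\prod_{i\in I}\mathsf a_i(\alpha,x_0)^{(q-1)D}$. By \eqref{E:iterate} they then lie in $\cB\big(O(Dq^{i_0+S}),O(D\log^3D)\big)$. Now \eqref{E:count} gives
\[
D^{m+1}\ll J\ll D\,(D\log^3D)^b .
\]
Letting $D\to\infty$, we obtain $b\geq m$.
\end{proof}

\section{Algebraic independence for simple systems}

\subsection{The Galois group of the solutions}
Fix finitely many pairs $(R_\lambda,\alpha_\lambda)$, where $R_\lambda$ is a simple system and $\alpha_\lambda\in\oK^\times$. Apply \S3 to each pair with the same $m_1$, $m_2$ and $N$. Put
\[
\YY_\lambda:=\Mat_{d_\lambda\times e_\lambda}(\Lambda),\qquad\by_\lambda:=G_\lambda(w),\qquad\bD_\lambda(Y):=c_\lambda\det(\iota_\lambda Y).
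\]
We regard $\Lambda$ and $\YY:=\prod\YY_\lambda$ as affine spaces over $\oK$. Then $\by:=(\by_\lambda)\in\YY(\CI)$ and $\cJ_\lambda=\bD_\lambda(\by_\lambda)$. Let $Z\subset\YY$ be the smallest closed $\oK$-subvariety containing $\by$.

Put $b_\lambda:=G_\lambda-\tau G_\lambda$. Let $\Gamma$ be the Galois group of $V:=F\oplus\bigoplus_\lambda(\YY_\lambda\otimes F)$, where
\[
\tau\big(f,(Y_\lambda)\big):=\big(\sigma f,\ (\tR_\lambda\sigma(Y_\lambda)+b_\lambda\sigma f)\big).
\]
It preserves the first coordinate of $\omega(V)=\oK\oplus\YY$, so it acts by affine maps on $\{1\}\times\YY=\YY$. The linear parts act by left multiplication through the Galois group $H\subset\prod\GL_{d_\lambda}(\Lambda)$ of $\bigoplus\tR_\lambda$. The kernel $U$ of the surjection $\Gamma\to H$ is a group of translations. We write $\overline H$ for the residual image of $H$, which is the Galois group of $\bigoplus\alpha_\lambda R_\lambda$.

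\begin{lemma}\label{L:locus}
The variety $Z$ is stable under the identity component $\Gamma^0$. Its dimension is the transcendence degree $m$ over $\oK(X)$ of the coordinates of the $G_\lambda$.
\end{lemma}

\begin{proof}
The vector $(1,(G_\lambda))$ is fixed by $\tau$. So the polynomial relations over $F$ among its coordinates, up to any given degree, form a subobject of the symmetric algebra of $V^\vee$. Applying $\omega$ gives a $\Gamma$-stable ideal with the same Hilbert function. Its elements are combinations of relations specialized at $X=\theta^{q^i}$ for large $i$, so they vanish at $(1,\by)$. Thus $Z$ lies in a $\Gamma$-stable closed set of dimension $m$.

Put $x=1/X$ and $x_0=1/w$. Let $f$ consist of $1$ and the coordinates of the $G_\lambda$, multiplied by a suitable power of $x$. Condition (a) of Theorem \ref{T:mahler} holds by Lemma \ref{L:growth}. Condition (b) follows from $\sigma(G_\lambda)=\tR_\lambda^{-1}(G_\lambda-b_\lambda)$. The theorem, without parameters, gives $\dim Z\geq m$. Hence $Z$ is an irreducible component of the closed set above.
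\end{proof}

\begin{lemma}\label{L:cochar}
There is a cocharacter of $\overline H$ that acts on the $\lambda$-th summand by the scalar $u^{a_\lambda}$, with all $a_\lambda>0$.
\end{lemma}

\begin{proof}
For an object of rank one with matrix $g\in F^\times$, the number $h(g):=\sum_{i\in\ZZ}q^i\operatorname{ord}_{\theta^{q^i}}(g)$ depends only on its isomorphism class. So $h$ is a homomorphism from the character group of $\overline H$ to $\mathbb Q$. By Lemma \ref{L:basic}(i), it is negative on the determinant of each summand.

The group $\overline H$ has a faithful semisimple representation, so $\overline H{}^0$ is reductive. Let $C$ be its central torus. A character of $\overline H$ that is trivial on $C$ has finite order. Hence $-h$ extends to a rational linear form on the characters of $C$. Averaging over $\overline H/\overline H{}^0$ and clearing denominators gives a central cocharacter of $\overline H$ that is positive on each determinant. It acts by scalars by Schur's lemma.
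\end{proof}

Put $U_\lambda:=\{u\in\YY_\lambda\ :\ u\,\cK_\lambda=0\}$, where $\cK_\lambda\subset\Lambda^{e_\lambda}$ as in \S3.3. The ring $\Lambda$ is self-injective. So every submodule of a finite free $\Lambda$-module equals its double annihilator.

\begin{proposition}\label{P:kummer}
\begin{itemize}
\item[(i)] If $m_1=m_2=1$, the projection of $U$ to each $\YY_\lambda$ is $U_\lambda$.
\item[(ii)] Suppose that the $R_\lambda$ are defined over $K$, that each has a weight not divisible by $p$, and that the $\alpha_\lambda R_\lambda$ are pairwise non-isomorphic. If $m_2>1$, suppose also that the $R_\lambda$ are geometrically simple. Then $U=\prod_\lambda U_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cA\subset\prod\Mat_{d_\lambda}(\Lambda)$ be the subring generated by $H$. Since $U$ is normal in $\Gamma$, it is a left $\cA$-module. By Lemma \ref{L:cochar} and Burnside's theorem, each residual projection $\cA\to\Mat_{d_\lambda}(\oK)$ is surjective. We first show that $\cA=\prod\Mat_{d_\lambda}(\Lambda)$ under the hypotheses of (ii).

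\smallskip
\emph{Separating the factors.} Suppose that the residual projections for $\lambda\neq\mu$ have the same kernel. They then differ by a ring isomorphism of matrix algebras. This induces an automorphism $s$ of the centre $\oK$ with $s(u^{a_\lambda})=u^{a_\mu}$ for all $u$. The equations $u^{a_\lambda}=1$ and $u^{a_\mu}=1$ are therefore equivalent. After possibly exchanging $\lambda$ and $\mu$, we get $a_\mu=p^ia_\lambda$ with $i\geq0$, and $s$ is the $p^i$-th power map.

By the Skolem--Noether theorem, the $\mu$-th representation of $\overline H$ is the $p^i$-th Frobenius twist of the $\lambda$-th. This twist is the span of the $p^i$-th powers in the symmetric power. So $\alpha_\mu R_\mu$ is isomorphic to the matrix of $p^i$-th powers of the entries of $\alpha_\lambda R_\lambda$. By Lemma \ref{L:basic}(iv), all weights of $R_\mu$ are divisible by $p^i$. Hence $i=0$, contrary to the hypothesis.

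By the Chinese remainder theorem, $\cA$ maps onto $\prod\Mat_{d_\lambda}(\oK)$. If an element of $\cA$ is residually a tuple of scalars $(c_\lambda)$, its $p^i$-th power equals $(c_\lambda^{p^i})$ for large $i$. Thus $\cA$ contains $\prod_\lambda\oK$, and it is a product of $\oK$-algebras $\cA_\lambda$.

\smallskip
\emph{A single factor.} We drop the index $\lambda$. Lifting matrix units, we find a basis in which $\cA=\Mat_d(\Lambda')$ for a subalgebra $\Lambda'\subset\Lambda$. Suppose that $\Lambda'\neq\Lambda$. Then there is a surjection $\pi:\Lambda\to\oK[\varepsilon]/(\varepsilon^2)$ with $\pi(\Lambda')=\oK$. Write $\pi(\epsilon)=a\varepsilon$ and $\pi(\eta)=\alpha b\varepsilon$. The representation of $H$ obtained through $\pi$ is a trivial deformation. Hence there is an isomorphism $1+\varepsilon\Xi$ from $\pi(\tR)$ to $\alpha R$.

At $X=\theta$, the $j\times j$ minors of $\pi(\tR)$ generate the same fractional ideal as $(X-\theta-a\varepsilon)^{h_1+\dots+h_j}$. By Lemma \ref{L:basic}(iv), this ideal is also generated by $(X-\theta)^{h_1+\dots+h_j}$. So $a(h_1+\dots+h_j)=0$ for all $j$, and therefore $a=0$. Then $b\neq0$, so $m_2>1$, and $\pi(\tR)=(1+b\varepsilon)\alpha R$. The isomorphism now reads $R\sigma(\Xi)R^{-1}=\Xi+b$. Thus $\Xi$ commutes with $\tau^p$, so $\Xi\in\oK$ and $b=0$. This is a contradiction.

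\smallskip
\emph{The translations.} In case (ii), $U$ is now the product of its projections. In both cases, the projection to $\YY_\lambda$ consists of all matrices whose rows lie in some submodule of the dual of $\Lambda^{e_\lambda}$. It remains to show that $a\in\Lambda^{e_\lambda}$ is killed by this projection exactly when $a\in\cK_\lambda$.

The action of $\Gamma$ on $\YY_\lambda$ induces an affine action on the vector $Y_\lambda a\in\Lambda^{d_\lambda}$. This is the action attached to the equation $g-\tau g=b_\lambda a$, and its fixed points correspond to the rational solutions $g$. By \S3.3, a rational solution exists exactly when $a\in\cK_\lambda$. If there is a fixed point, then $U$ acts trivially.

Conversely, suppose that $U$ acts trivially, so that $H$ acts. Lift to $H$ the value of the cocharacter of Lemma \ref{L:cochar} at an element of infinite order, and raise it to a high power of $p$. We obtain a central element of $H$ whose linear part is a scalar in $\oK\setminus\{1\}$. It has a unique fixed point, which is then fixed by $H$.
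\end{proof}

Suppose that $L(R_\lambda;\alpha_\lambda)\neq0$, so that $\iota_\lambda\by_\lambda$ is invertible. The differential at $0$ of the map $u\mapsto\bD_\lambda(\by_\lambda+u)$ on $U_\lambda$ is $u\mapsto\cJ_\lambda\Tr\big((\iota_\lambda\by_\lambda)^{-1}\iota_\lambda u\big)$. Since $\iota_\lambda$ is surjective, its image over $\CI$ is $\mathfrak I_\lambda\Lambda_\infty$, where $\mathfrak I_\lambda\subset\Lambda$ is the ideal generated by the entries of the elements of $U_\lambda$. By the double annihilator property,
\begin{equation}\label{E:ann}
\Ann(\mathfrak I_\lambda)=\{c\in\Lambda\ :\ c\,\Lambda^{e_\lambda}\subset\cK_\lambda\}.
\end{equation}

\begin{corollary}\label{C:noncritical}
Assume the hypotheses of Proposition \ref{P:kummer}(ii). Let $I$ be a set of indices $\lambda$ for which $(R_\lambda,\alpha_\lambda)$ is not critical and $L(R_\lambda;\alpha_\lambda)\neq0$. Then the coordinates of the $\cJ_\lambda$ with $\lambda\in I$ are algebraically independent over the field generated over $\oK$ by the coordinates of the other jets.
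\end{corollary}

\begin{proof}
Let $\lambda\in I$. The part of $\cK_\lambda$ killed by $(\epsilon,\eta)$ is isomorphic to $\cK(\alpha_\lambda R_\lambda)$, so it has dimension less than $e_\lambda$. Hence the ideal \eqref{E:ann} does not contain the socle of $\Lambda$. It is therefore zero, and $\mathfrak I_\lambda=\Lambda$. So $u\mapsto\bD_\lambda(\by_\lambda+u)$ is a dominant map from $U_\lambda$ to $\Lambda$ over $\CI$. By Lemma \ref{L:locus} and Proposition \ref{P:kummer}, every polynomial relation over $\oK$ among the jets persists when $\by$ is translated by $\prod_{\lambda\in I}U_\lambda(\CI)$. These translations do not change the other jets.
\end{proof}

\subsection{Transcendental points}

\begin{theorem}\label{T:trans}
Let $(R_\lambda,\alpha_\lambda)$ be finitely many distinct pairs with $\alpha_\lambda\in\CI^\times$. Suppose that each $R_\lambda$ is a geometrically simple system over $K$ with a weight not divisible by $p$. Suppose also that $R_\lambda=R_\mu$ whenever $R_\lambda\cong cR_\mu$ for some $c\in\oK^\times$. Let $I$ be the set of $\lambda$ with $\alpha_\lambda\notin\oK$, and let $E_0$ be the field generated over $\oK$ by the coordinates of the $\cJ_\lambda$ with $\lambda\notin I$. Then the $\alpha_\lambda$ and the coordinates of the $\cJ_\lambda$ with $\lambda\in I$ generate a field of transcendence degree at least $m_1m_2\,\#I$ over $E_0$.
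\end{theorem}

\begin{proof}
First note that $R_\lambda\cong cR_\lambda$ forces $c=1$. Indeed, taking determinants gives $c^{d_\lambda}=1$. So the isomorphism commutes with $\tau^{d_\lambda}$, and it is a scalar.

Replace the $\alpha_\lambda$ with $\lambda\in I$ by independent variables $z_\lambda$, and choose the $G_\lambda$ as in Lemma \ref{L:growth}. Specialize the $z_\lambda$ to non-zero algebraic values so that the pairs remain distinct, avoiding the finitely many exceptional values of Lemma \ref{L:growth} and Lemma \ref{L:basic}(v). These conditions say that a certain polynomial $\delta(z)$ does not vanish, and $\delta$ does not vanish at $(\alpha_\lambda)_{\lambda\in I}$.

At such a specialization Proposition \ref{P:kummer}(ii) applies, and $U_\lambda=\YY_\lambda$ for $\lambda\in I$. Thus $Z=Z_0\times\prod_{\lambda\in I}\YY_\lambda$, where $Z_0$ is the variety formed with the indices outside $I$. By Lemma \ref{L:locus}, the coordinates of the $G_\lambda$ with $\lambda\in I$ are algebraically independent over the field generated over $\oK(X)$ by the remaining coordinates. That field has transcendence degree $\dim Z_0$. This is condition (c) of Theorem \ref{T:mahler}. Conditions (a) and (b) hold as in Lemma \ref{L:locus}, after replacing $\delta$ by a power.

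Let $E_1\supset E_0$ be generated over $\oK$ by the coordinates of the $\by_\lambda$ with $\lambda\notin I$. It has transcendence degree $\dim Z_0$. Theorem \ref{T:mahler} therefore gives
\begin{equation}\label{E:big}
\trdeg_{E_1}E_1(\alpha_\lambda,\by_\lambda:\lambda\in I)\geq\sum_{\lambda\in I}m_1m_2\,d_\lambda e_\lambda .
\end{equation}

Apply \eqref{E:big} to a single $\lambda\in I$ with $m_1=m_2=1$. It shows that the residual value of $\by_\lambda$ lies on no subvariety of codimension greater than $1$ defined over $\oK(\alpha_\lambda)$. Square matrices of corank at least $2$ form a set that is empty or of codimension $4$. Hence $\iota_\lambda\by_\lambda$ has residual corank at most $1$.

Return to general $m_1$ and $m_2$. Some cofactor of $\iota_\lambda\by_\lambda$ is a unit, so $\bD_\lambda$ is smooth at $\by_\lambda$. Its fibre there has dimension $m_1m_2(d_\lambda e_\lambda-1)$. This number bounds the transcendence degree of $\by_\lambda$ over the field generated by $\alpha_\lambda$ and the coordinates of $\cJ_\lambda$. Subtracting these bounds from \eqref{E:big} proves the theorem.
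\end{proof}

\section{The proof of Theorem \ref{T:main} and Theorem \ref{T:all}}

We begin with transcendence, since it supplies the non-vanishing needed in Corollary \ref{C:noncritical}.

\begin{proof}[Proof of Theorem \ref{T:all}(iii)]
Let $R_\lambda$ be the constituents of $R:=R(M,n)$, and let $\alpha\in\oK^\times$. Apply \S5.1 to the pairs $(R_\lambda,\alpha)$ with $m_1=m_2=1$. If $\cK(\alpha R_\lambda)=0$, then $U$ projects onto $\YY_\lambda$ by Proposition \ref{P:kummer}(i), and so does its identity component. By Lemma \ref{L:locus}, $Z$ projects onto $\YY_\lambda$. Therefore
\begin{equation}\label{E:nonzero}
\cK(\alpha R_\lambda)=0\quad\Longrightarrow\quad L(R_\lambda;\alpha)\neq0 .
\end{equation}
By \eqref{E:factor} and Lemma \ref{L:basic}(v), $L(R;z)$ has only finitely many algebraic zeros.

Suppose that $L(R;\alpha)\in\oK^\times$. Then $\prod\bD_\lambda$ is a non-zero constant on $Z$. Fix any $\lambda$; we show that $\bD_\lambda$ has a zero on $Z$, which is a contradiction. If $\cK(\alpha R_\lambda)=0$, this follows because $Z$ projects onto $\YY_\lambda$. Otherwise choose $G_\lambda$ with its first column in $\cK(\alpha R_\lambda)$. Then $\Gamma$ acts linearly on the first column of $\YY_\lambda$. A positive multiple of the cocharacter of Lemma \ref{L:cochar} lifts to $\Gamma^0$. It acts on $\YY$ with positive weights, so its orbits have a limit as $u\to0$. This limit lies in $Z$, and its first column in $\YY_\lambda$ is zero.
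\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}(ii)]
By part (iii), it suffices to show that $L(R_{k,n};\alpha)\neq0$. If $\alpha$ is a root of unity, this is Lemma \ref{L:basic}(vi). Otherwise Proposition \ref{P:drinfeld}(i) and (iii) show that $R_{k,n}$ is isomorphic to the direct sum of its constituents $R_\lambda$, and that $\cK(\alpha R_\lambda)=0$ for each of them. Now use \eqref{E:factor} and \eqref{E:nonzero}.
\end{proof}

It remains to treat the critical pairs. Recall the integer $\kappa\leq r$ of Proposition \ref{P:drinfeld}(iv).

\begin{proposition}\label{P:critical}
Let $r\geq2$, $k\in\{1,r-1\}$ and $R:=R_{k,1}$. Let $(R,\alpha_\lambda)$ be distinct critical pairs. The coordinates of their jets are algebraically independent over $\oK$ in each of the following cases:
\begin{itemize}
\item[(a)] there is only one pair, and $m_2=1$;
\item[(b)] $k=r-1$, and $\phi$ has no complex multiplication;
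\item[(c)] $k=1$, and $\phi$ satisfies \eqref{E:hyp}.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{L:critical}, each $\alpha_\lambda+\eta$ has finite order in $\Lambda^\times$. Let $W_0:=\omega(\Phi_\phi^\epsilon)$ and $W:=\omega(R^\epsilon)$; both are free of rank $r$ over $\Lambda_0$. By \eqref{E:Rkn}, the identity component $H^0$ acts on each $\Lambda^r=W\otimes_{\Lambda_0}\Lambda$ through $W$. Its image there is that of the identity component of the Galois group of $\Phi_\phi^\epsilon$ acting on $\wedge^kW_0\otimes(\det W_0)^{-1}$.

\smallskip
(a) Let $g_1,\dots,g_e$ be a basis of $\cK(\alpha R)$ with coefficients in $K(\alpha)\subset\oF K$. The vectors $g_i^\epsilon$ lie in $\cK$, and we can take them as the columns of $G$. Then $\Gamma=H$ acts linearly on $\YY$. By Proposition \ref{P:pink} and Lemma \ref{L:locus}, $Z(\CI)$ contains $\mathsf t\cdot\by$ for every invertible diagonal matrix $\mathsf t=(\mathsf t_1,\dots,\mathsf t_r)$ over $\Lambda_\infty$.

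The function $\mathsf t\mapsto\bD(\mathsf t\cdot\by)$ is a linear combination of the weights of $\wedge^eW$. If $k=r-1$, then $e=1$ and these weights are $\mathsf t_j^{-1}$. If $k=1$, then $e=r-1$ and they are $\mathsf t_j^{-1}(\mathsf t_1\cdots\mathsf t_r)^{2-r}$. In both cases they are distinct, and none is a $p$-th power. The combination is residually non-zero, because $L(R;\alpha)\neq0$. So one of its partial derivatives is a unit at some point. The function is therefore a dominant map to $\Lambda_\infty$, which proves (a).

\smallskip
For (b) and (c) we use the $\Lambda_0$-linear map
\[
\mathrm{top}:\bigoplus_\lambda\cK_\lambda\to\Lambda_0((1/X))^r
\]
that adds up the coefficients of $\eta^{m_2-1}$ in the fixed vectors. Put $\tau_0:=R^\epsilon\sigma$. On $\cK_\lambda$ this operator is multiplication by $(\alpha_\lambda+\eta)^{-1}$, and it commutes with $\mathrm{top}$. So the kernel of $\mathrm{top}$ is stable under multiplication by the tuple $(\alpha_\lambda+\eta)_\lambda$, and hence under $\prod_\lambda\Lambda$. It is therefore zero. The image is fixed by some power $\tau_0^s$.

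A convergent vector fixed by $\tau_0^s$ that vanishes at $w$ vanishes at every $w^{q^{si}}$, so it is zero. Thus evaluation at $w$ gives an injective map
\[
\jmath:\bigoplus_\lambda\cK_\lambda\otimes\CI\to W\otimes\CI .
\]

\smallskip
(b) By Proposition \ref{P:kummer}(ii), $Z$ is stable under $\prod U_\lambda$. In the notation of \S3.3, the map $Y\mapsto(a\mapsto Ya+y_a(w))$ identifies $\YY_\lambda/U_\lambda$ with $\Hom_\Lambda(\cK_\lambda,\Lambda^r)$, on which $H$ acts linearly. Taking the coefficient of $\eta^{m_2-1}$ identifies this space with $\Hom_{\Lambda_0}(\cK_\lambda,W)$. Under these identifications $\by$ becomes $\jmath$.

Since $k=r-1$, the representation $W$ of $H^0$ is dual to $W_0$. By Proposition \ref{P:pink}, $H^0$ acts through all of $\GL_{\Lambda_0}(W)$. As $\jmath$ is injective and $\Lambda_0\otimes\CI$ is self-injective, every homomorphism to $W\otimes\CI$ is the composite of $\jmath$ with an endomorphism of $W\otimes\CI$. So the orbit of $\jmath$ is dense, and $Z=\YY$. Each $\bD_\lambda$ is surjective, which proves (b).

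\smallskip
(c) Here $e=r-1$. If $\kappa\geq2e$, then $r=\kappa=2$. By Proposition \ref{P:drinfeld}(iv), we are then in case (b). So let $\kappa<2e$. Each critical pair contributes an eigenspace of dimension $e$ to the space defining $\kappa$. Hence there is only one pair. By (a), the coordinates of $\cJ$ modulo $\eta$ are algebraically independent, and we may assume that $m_2>1$.

Choose $G$ congruent modulo $\eta$ to the matrix used in (a). Then the ideal \eqref{E:ann} contains $\eta^{m_2-1}$. If it were larger than $\eta^{m_2-1}\Lambda$, it would contain $c:=\epsilon^{m_1-1}\eta^{m_2-2}$. Then $\cK$ would contain $c\Lambda^e$, which has dimension $2e$ and is killed by $\epsilon$. Applying $\mathrm{top}$ would give $\kappa\geq2e$. Therefore $\mathfrak I=\eta\Lambda$.

It follows that $u\mapsto\bD(\by+u)$ maps $U_\lambda(\CI)$ dominantly to $\cJ+\eta\Lambda_\infty$. By Proposition \ref{P:kummer}(ii), $Z$ is stable under $U_\lambda$. So the remaining coordinates of $\cJ$ are algebraically independent over those of $\cJ$ modulo $\eta$.
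\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}(i)]
Take $m_2=1$, any $m_1$, and finitely many of the pairs $(R_{k,n},1)$. These systems are simple and have different weights, so Proposition \ref{P:kummer}(ii) applies. Their $L$-values are non-zero. By Lemma \ref{L:critical}, only the pair with $n=1$ can be critical. The result follows from Corollary \ref{C:noncritical} and Proposition \ref{P:critical}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Consider any of the asserted inequalities. Let $(R_\lambda,\alpha_\lambda)$ be the distinct pairs $(R_{k,n},\alpha)$ that occur, and let $s$ be their number. Choose $m_1$ and $m_2$ larger than all $i_l$ and $j_l$. The systems are geometrically simple by Proposition \ref{P:drinfeld}(ii). Their weights determine $(k,n)$ and are not all divisible by $p$. So the hypotheses of Theorem \ref{T:trans} hold, and the algebraic pairs satisfy those of Proposition \ref{P:kummer}(ii).

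The coordinates of the jets at the critical pairs are algebraically independent, by Lemma \ref{L:critical} and Proposition \ref{P:critical}(b) or (c). In the last assertion of part (ii) there are no critical pairs. By Theorem \ref{T:all}(ii) and Corollary \ref{C:noncritical}, the independence persists when we add the other algebraic pairs. By Theorem \ref{T:trans}, the $\alpha_\lambda$ and all $sm_1m_2$ coordinates of the jets generate a field of transcendence degree at least $sm_1m_2$. Removing the $sm_1m_2-m$ unwanted coordinates lowers it by at most that number. This proves \eqref{E:schanuel}.

Conversely, suppose that \eqref{E:hyp} fails, and let $R:=R_{1,n}$. By Proposition \ref{P:drinfeld}, $R$ is simple but not geometrically simple. So, for some $i$, the endomorphisms commuting with $\tau^i$ form a $\oK$-space of finite dimension at least $2$. The map $\Xi\mapsto R\sigma(\Xi)R^{-1}$ acts on this space and fixes only the scalars. There are two possibilities.

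If the map has an eigenvalue $\zeta\neq1$, an eigenvector is invertible by simplicity. Then $R\cong\zeta R$, and $L(R;\zeta z)=L(R;z)$. Otherwise there is $\Xi$ with $R\sigma(\Xi)R^{-1}=\Xi+1$. Then $1+\varepsilon\Xi$ is an isomorphism from $(1+\varepsilon)R$ to $R$ modulo $\varepsilon^2$. So almost all Euler factors have derivative zero, and $\partial_zL(R;z)/L(R;z)\in K(z)$. In both cases \eqref{E:schanuel} fails with $m=2$ at suitable algebraic points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Part (i) is \eqref{E:schanuel} for algebraic $\alpha_l$. It shows that the entire function $L(M_\phi,n;z)\in K[[z]]$ is not a polynomial, so it has infinitely many zeros. A multiple zero, or a zero shared by two values of $n$, would contradict \eqref{E:schanuel} with $m=2$ and $\alpha_1=\alpha_2$. Finally, for distinct zeros $\alpha_1,\dots,\alpha_m$, the inequality with $i_l=j_l=0$ reads $\trdeg_KK(\alpha_1,\dots,\alpha_m)\geq m$.
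\end{proof}

The same argument applies to the zeta function of $A$.

\begin{corollary}
Let $n$ run over the positive integers prime to $p$. The zeros of the entire functions $\sum_{a\in A\ \mathrm{monic}}a^{-n}z^{\deg a}$, taken all together, are algebraically independent over $K$.
\end{corollary}

\begin{proof}
These are the $L$-functions of the systems $(\theta-X)^{-n}$, which are geometrically simple of weight $-n$. Their zeros are transcendental, by Theorem \ref{T:all}(ii) for the Carlitz module. Now apply Theorem \ref{T:trans} with $m_1=m_2=1$.
\end{proof}

\begin{thebibliography}{vdPS97}

\bibitem[And86]{And86} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986), 457--502.

\bibitem[And00]{And00} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. 132 (1990), 159--191.

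\bibitem[ANT20]{ANT20} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{On special $L$-values of $t$-modules}, Adv. Math. 372 (2020).

\bibitem[ATR17]{ATR17} B. Angl\`es and F. Tavares Ribeiro, \emph{Arithmetic of function field units}, Math. Ann. 367 (2017), 501--579.

\bibitem[Buz07]{Buz07} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois representations, LMS Lecture Note Ser. 320, 2007, 59--120.

\bibitem[CG24]{CG24} X. Caruso and Q. Gazda, \emph{Computation of classical and $v$-adic $L$-series of $t$-motives}, arXiv:2401.12618.

\bibitem[CGL26]{CGL26} X. Caruso, Q. Gazda and A. Lucas, \emph{Class formulas for effective Anderson motives}, arXiv:2609.17321.

\bibitem[CEP18]{CEP18} C.-Y. Chang, A. El-Guindy and M. A. Papanikolas, \emph{Log-algebraic identities on Drinfeld modules and special $L$-values}, J. London Math. Soc. 97 (2018), 125--144.

\bibitem[CP12]{CP12} C.-Y. Chang and M. A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, J. Amer. Math. Soc. 25 (2012), 123--150.

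\bibitem[CY07]{CY07} C.-Y. Chang and J. Yu, \emph{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. 216 (2007), 321--345.

\bibitem[DM82]{DM82} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[Den06]{Den06} L. Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. 74 (2006), 461--470.

\bibitem[Fer18]{Fer18} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier 68 (2018), 2553--2580.

\bibitem[Gar02]{Gar02} F. Gardeyn, \emph{A Galois criterion for good reduction of $\tau$-sheaves}, J. Number Theory 97 (2002), 447--471.

\bibitem[GN21]{GN21} O. Gezmi\c{s} and C. Namoijam, \emph{On the transcendence of special values of Goss $L$-functions attached to Drinfeld modules}, arXiv:2110.02569.

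\bibitem[GN24]{GN24} O. Gezmi\c{s} and C. Namoijam, \emph{On the algebraic independence of logarithms of Anderson $t$-modules}, arXiv:2407.18916.

\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[Har11]{Har11} C. Hardouin, \emph{Unipotent radicals of Tannakian Galois groups in positive characteristic}, in: S\'emin. Congr. 23, Soc. Math. France, 2011.

\bibitem[Kol88]{Kol88} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem[KU23]{KU23} J. Kramer-Miller and J. Upton, \emph{Zeros of the Goss zeta function}, arXiv:2312.01264.

\bibitem[Mau18]{Mau18} A. Maurischat, \emph{Prolongations of $t$-motives and algebraic independence of periods}, Doc. Math. 23 (2018), 815--838.

\bibitem[MN26]{MN26} A. Maurischat and C. Namoijam, \emph{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699.

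\bibitem[Nam21]{Nam21} C. Namoijam, \emph{Algebraic relations among hyperderivatives of periods and logarithms of Drinfeld modules}, arXiv:2103.09485.

\bibitem[Nis90]{Nis90} Ku. Nishioka, \emph{New approach in Mahler's method}, J. Reine Angew. Math. 407 (1990), 202--219.

\bibitem[Pap08]{Pap08} M. A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. 171 (2008), 123--174.

\bibitem[Pel08]{Pel08} F. Pellarin, \emph{Aspects de l'ind\'ependance alg\'ebrique en caract\'eristique non nulle}, Ast\'erisque 317 (2008), 205--242.

\bibitem[Pin97]{Pin97} R. Pink, \emph{The Mumford--Tate conjecture for Drinfeld modules}, Publ. Res. Inst. Math. Sci. 33 (1997), 393--425.

\bibitem[vdPS97]{vdPS97} M. van der Put and M. F. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

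\bibitem[She98]{She98} J. T. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\FF_q[T]$}, J. Number Theory 71 (1998), 121--157.

\bibitem[Tae12]{Tae12} L. Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. 175 (2012), 369--391.

\bibitem[TW96]{TW96} Y. Taguchi and D. Wan, \emph{$L$-functions of $\varphi$-sheaves and Drinfeld modules}, J. Amer. Math. Soc. 9 (1996), 755--781.

\bibitem[Ye26]{Ye26} J. Ye, \emph{On the transcendence of twisted special $L$-values at non-negative integers in characteristic $p$}, arXiv:2607.26416.

\bibitem[Yu91]{Yu91} J. Yu, \emph{Transcendence and special zeta values in characteristic $p$}, Ann. of Math. 134 (1991), 1--23.

\end{thebibliography}

\end{document}
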